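\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\cone}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{result}{Result}

\title{Einstein rigidity near the complex hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a simply connected asymptotically complex hyperbolic Einstein
four-manifold, with curvature pinched close enough to that of the complex
hyperbolic plane, carries no other Einstein metric with the same conformal
infinity. The pinching constant is universal. In particular, every CR
structure near the standard one on $S^3$ has exactly one Einstein filling on
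$B^4$, and the Cheng--Yau metric of a sufficiently round convex domain of
$\C^2$ is unique as an Einstein metric.
\end{abstract}

\maketitle

\section{Introduction}

On a closed real or complex hyperbolic four-manifold, every Einstein metric is
locally symmetric. The real case is due to Besson, Courtois and Gallot
\cite{BCG}. The complex case is due to LeBrun \cite{L}, who used the
Seiberg--Witten equations.

Rollin \cite{R} raised the corresponding question in infinite volume: is the
Cheng--Yau metric \cite{CY} of a strictly pseudoconvex domain determined by its
asymptotics among all Einstein metrics? He proved that this is so for the
Bergman metric $g^\HH$ of the ball $B^4\subset\C^2$, that is, for the complex
hyperbolic plane $\HH$. His proof is the equality case of a Miyaoka--Yau
inequality, so it only reaches locally symmetric metrics. For the Einstein
deformations of $g^\HH$ constructed by Biquard \cite{Bi}, uniqueness was known
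only among nearby metrics; see the questions in Matsumoto's survey \cite{Ma}.

Here we prove global uniqueness under a pinching condition. Let $M^4$ be the
interior of a compact connected oriented manifold whose boundary $Y$ has a
strictly pseudoconvex CR structure $J$, with contact form $\eta$ compatible
with the orientation. A metric is \emph{asymptotically complex hyperbolic}
(ACH), with \emph{conformal infinity} $J$, if in a collar
$[t_0,\infty)\times Y$ it has the form
\[
dt^2+\sinh^2(2t)\,\eta^2+\sinh^2(t)\,d\eta(\cdot,J\cdot)+O(e^{-\beta t}),
\qquad\beta>0,
\]
where the estimate includes all derivatives. If it is Einstein, then
$\Ric=-6g$ and the scalar curvature is $s=-24$. We call an Einstein metric so
normalized \emph{$\eps$-pinched} if, at every point, $|W^-|\le\eps$ and the
eigenvalues of $W^+$ are within $\eps$ of $(-4,2,2)$. The metric $g^\HH$ is
$0$-pinched.

\begin{theo}\label{th1}
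There is a universal constant $\eps_0>0$ with the following property. Let
$(X,h)$ be a simply connected, $\eps_0$-pinched, ACH Einstein four-manifold.
If $g$ is an ACH Einstein metric on $X$ with the same conformal infinity, then
$f^*g=h$ for some diffeomorphism $f$ of $X$.
\end{theo}

\emph{Remark.} The case $h=g^\HH$ is Theorem 1 of \cite{R}. No curvature or
volume hypothesis is made on $g$, and neither metric is assumed K\"ahler.
\medskip

Recall that the squeezing function of a bounded domain $\Omega\subset\C^2$ at
$z$ is the supremum of the radii $r$ for which some holomorphic embedding
$\Omega\to B^4$ sends $z$ to $0$ and has an image containing the ball of
radius $r$.

\begin{cor}\label{cor}
Up to diffeomorphism, the following uniqueness statements hold.
\begin{enumerate}
\item Every CR structure on the standard contact sphere $S^3$ that is close
enough to the standard one in the $C^\infty$ topology is the conformal infinity
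of exactly one ACH Einstein metric on $B^4$.
\item There is $\eps_1>0$ such that, on a simply connected, smoothly bounded,
strictly pseudoconvex domain $\Omega\subset\C^2$ with squeezing function at
least $1-\eps_1$, the Cheng--Yau metric is the only ACH Einstein metric with
conformal infinity $\partial\Omega$.
\item There is $\eps_2>0$ such that \textup{(2)} applies to every smoothly
bounded convex domain whose principal curvatures lie in $[1,1+\eps_2]$.
\end{enumerate}
\end{cor}

The real hyperbolic analogue of (1) is a theorem of Chang, Ge and Qing
\cite{CGQ}. There, collapsing is excluded by volume comparison, which is not
sharp for $\HH$. A second difficulty in Theorem \ref{th1} is that the pinching
is pointwise and the volume is infinite, so no integral of curvature is known
to be small.

We proceed by counting. We choose an almost isometry from $(X,h)$ to $g$ that
is defined outside as few balls of a fixed radius as possible, say $n$. An
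Einstein metric with a solution of the Seiberg--Witten equations minimizes an
energy; this is a local form of the argument of LeBrun and Rollin (Section
\ref{secsw}). Decay estimates then show that the energy of $g$ near the $n$
balls is a small multiple of $n$ (Section \ref{seccharts}). On the other hand,
from most points the balls hide only a thin part of the sphere at infinity
(Section \ref{sectree}). This is a variant of a lemma of Benjamini and Schramm
\cite{BS}, used in hyperbolic geometry by Hutchcroft \cite{Hu}. At such points
the almost isometry extends across the balls (Section \ref{secconv}). This
halves $n$, so $n=0$.

More generally, the competing metric may live on another manifold.

\begin{theo}\label{th2}
Let $(X,h)$ be as in Theorem \ref{th1}, and let $(M,g)$ be an ACH Einstein
four-manifold with the same conformal infinity. Suppose that
$\chi(M)-3\tau(M)\le1$, and that $M$ has a $\mathrm{spin}^c$ structure, adapted
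to the contact structure, with nonzero Kronheimer--Mrowka invariant. Then
$(M,g)$ is isometric to $(X,h)$.
\end{theo}

The constant $\eps_0$ comes from a compactness argument and is not explicit. We
do not settle Rollin's question for arbitrary strictly pseudoconvex domains,
and we do not know whether the topological hypotheses of Theorem \ref{th2} can
be dropped.

\section{Pinched metrics -- branching of finite sets}\label{sectree}

The letter $C$ denotes universal constants. We write $|\cdot|_{C^m}$ for the
pointwise sum of the norms of the covariant derivatives of order at most $m$.

\subsection{Pinched metrics}
Let $(X,h)$ be complete, simply connected and $\eps$-pinched, with $\eps$
small. Its sectional curvatures lie in $[-5,-\frac12]$. So $X$ is a Hadamard
manifold, uniformly Gromov hyperbolic, and by the Einstein equation all
derivatives of its curvature are universally bounded. Bishop's inequality
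gives, on every complete four-manifold with $\Ric=-6g$,
\begin{equation}\label{bishop}
\vol\,B(x,r)\le Ce^{\kappa r},\qquad \kappa=3\sqrt2<4.3 .
\end{equation}

Let $\omega$ be an eigenform for the lowest eigenvalue of $W^+$, with
$|\omega|^2=2$. When $\eps\to0$, any sequence of pointed manifolds $(X,h,p)$
subconverges smoothly to a $0$-pinched one. On the limit, Derdzi\'nski's formula
\cite{De} reads $|\nabla W^+|^2=18\det W^+-\frac s2|W^+|^2=0$. Hence the limit
is $\HH$, and $\omega$ converges to a K\"ahler form $\omega^\HH$. Replacing
$\eps$ by a larger positive quantity that still tends to zero with it, we may
assume that $|\nabla\omega|_{C^8}\le\eps$.

Let $\Pi$ be the orthogonal projection of $\Lambda^+$ onto $\omega$. We shall
use the operators
\[
L=\nabla^*\nabla-2\mathring R\ \text{ on }S^2T^*X,\qquad
L'=\nabla^*\nabla+12\,\Pi\ \text{ on }\Lambda^+ .
\]
The first bound below is a form of the chiral stability criterion of
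\cite{FKS,Ar}.

\begin{lemma}\label{gap}
For compactly supported $k$ and $v$,
\[
\int\langle Lk,k\rangle\ge\int(4-2|W^-|)|k|^2,\qquad
\int\langle L'v,v\rangle\ge(12-2\eps)\int|v|^2 .
\]
\end{lemma}

\begin{proof}
On self-dual forms, the Hodge Laplacian is
$\Delta_d=\nabla^*\nabla-2W^++\frac s3$. Thus $L'=\Delta_d+2W^++8+12\Pi$, which
gives the second bound.

On multiples of $h$ we have $L=\nabla^*\nabla+12$. On trace-free tensors,
identified with $\Lambda^+\otimes\Lambda^-$, we have
$\mathring R=W^++W^--\frac s{12}$. View them as self-dual forms with values in
$\Lambda^-$. Since $h$ is Einstein, the curvature of this bundle is
anti-self-dual and does not contribute to the formula for $\Delta_d$. Hence
$L=\Delta_d+4-2W^-$.
\end{proof}

\subsection{A tree}
Fix $o\in X$. For each integer $r\ge0$, choose a maximal $1$-separated subset
$N_r$ of the sphere of radius $r$ about $o$. The set $N=\bigcup N_r$ is
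$1$-separated, and every point of $X$ is within $\frac32$ of it.

\begin{lemma}\label{tree}
Let $S\subset N$ have $n$ elements. There is a finite set $S^*$, with
$S\subset S^*\subset N$, such that the function
\[
P(y)=\sum_{b\in S^*}e^{-\frac52d(y,b)}
\]
has the following properties.
\begin{enumerate}
\item $\sum_{p\in N}P(p)^2\le Cn$.
\item For $p\in X$ and $j\ge1$, the points at distance $j$ from $p$ on the
segments $[p,b]$, $b\in S$, are covered by $Cj\,(1+P(p)e^{5j/2})$ balls of
radius $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each $x\in N_{r+1}$ a parent in $N_r$, within distance $1$ of the point of
$[o,x]$ at level $r$. This makes $N$ a tree in which each vertex has at most
$C$ children. Radial projection contracts bounded distances exponentially, so
the ancestors of $x$ stay within $C$ of $[o,x]$, level by level. Let
$\mathcal T$ be the subtree spanned by $o$ and $S$. Let $S^*$ consist of $S$ and
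of the vertices with at least two children in $\mathcal T$. Then
$\#S^*\le2n$.

(1) For $p,b\in N$, define $j,l\ge0$ by $d(p,b)=j+l$ and
$d(o,b)=d(o,p)-j+l$. Then $b$ lies within $l+C$ of the point of $[o,p]$ at
distance $j$ from $p$. By \eqref{bishop},
\[
\sum_{b\in N}e^{-\frac52d(p,b)}e^{-2d(o,b)}
\le Ce^{-2d(o,p)}\sum_{j,l\ge0}e^{-\frac12j-(\frac92-\kappa)l}
\le Ce^{-2d(o,p)} .
\]
By Schur's test, the symmetric kernel $e^{-\frac52d}$ is bounded on
$\ell^2(N)$. We apply it to the indicator function of $S^*$.

(2) Put $r_0=\max(0,\lfloor d(o,p)-j\rfloor)$. If $x\in\mathcal T\cap B(p,j)$,
then $[o,x]$ and $[o,p]$ are within $C$ of each other at level $r_0$. So all
such $x$ descend from at most $C$ vertices of level $r_0$. By convexity of
balls, the connecting paths lie in $B(p,j+C)$. These paths branch only at
points of $S^*\cap B(p,j+C)$, and there are at most $CP(p)e^{5j/2}$ such
points. They occupy at most $2j+2$ levels. Therefore
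\[
\#\bigl(\mathcal T\cap B(p,j)\bigr)\le Cj\,(1+P(p)e^{5j/2}).
\]
Finally, each $[p,b]$ lies within $C$ of $[o,p]\cup\mathcal T$, so (2) follows
from this bound with $j+C$ in place of $j$.
\end{proof}

\section{Monopoles -- comparison of energies}\label{secsw}

\subsection{The equations}
For a positive spinor $\Phi$, define the real self-dual form $\sigma(\Phi)$ by
$\langle i\alpha\cdot\Phi,\Phi\rangle=4\langle\alpha,\sigma(\Phi)\rangle$ for
all $\alpha\in\Lambda^+$. Then $|\sigma(\Phi)|^2=|\Phi|^4/8$. The
Seiberg--Witten equations, for a connection $A$ on the determinant line, are
\[
D_A\Phi=0,\qquad F_A^+=i\sigma(\Phi).
\]
We take the following from \cite[Th\'eor\`eme 2]{R} and \cite[Theorem 2.4]{KM}.

\begin{result}[Rollin]
Let $(M,g)$ be an ACH Einstein four-manifold with an adapted $\mathrm{spin}^c$
structure whose Kronheimer--Mrowka invariant is nonzero. Then the equations
have a smooth solution such that, at infinity, $|\Phi|^2\to24$ and
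$\nabla_A^m\Phi\to0$ for all $m\ge1$. The relative Euler number $z$ of the
positive spinor bundle with respect to $\Phi$ is the expected dimension of the
moduli space, so $z\ge0$.
\end{result}

We fix such a solution on the manifold $(M,g)$ of Theorem \ref{th2}, and put
$\sigma=\sigma(\Phi)$. The Lichnerowicz formula gives
\begin{equation}\label{lich}
\nabla_A^*\nabla_A\Phi=\tfrac14(24-|\Phi|^2)\Phi ,
\end{equation}
so $|\Phi|^2\le24$ by the maximum principle.

Where $\Phi\neq0$, the derivative $\nabla\sigma$ determines $\nabla_A\Phi$ up to
a term $ia\otimes\Phi$, with $a$ a real $1$-form. The Dirac equation determines
$a$, because $a\mapsto ia\cdot\Phi$ is an isomorphism onto the negative
spinors. Thus $\nabla_A\Phi$ is linear in $\nabla\sigma$, and \eqref{lich}
implies
\begin{equation}\label{eqsigma}
\nabla^*\nabla\sigma=(12-\sqrt2\,|\sigma|)\,\sigma+q_\sigma(\nabla\sigma),
\end{equation}
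where $q_\sigma$ is a quadratic map depending smoothly on $\sigma\ne0$.

Conversely, let $\check g$ be any metric and $\check\sigma$ a nowhere vanishing
self-dual form. Up to unique isomorphism, they determine a $\mathrm{spin}^c$
structure, a spinor $\check\Phi$ with $\sigma(\check\Phi)=\check\sigma$, and a
connection $\check A$ with $D_{\check A}\check\Phi=0$.

\subsection{Energy}
The energy density of a triple $(g,A,\Phi)$ is
\[
\mathcal E=6|W^-|^2+|\nabla_A\Phi|^2+\tfrac18(s+|\Phi|^2)^2+|F_A^-|^2 .
\]
We write $\mathcal E$ for that of our solution on $M$, and
$\check{\mathcal E}$ for that of a pair $(\check g,\check\sigma)$ as above.
Suppose that such a pair on $X$ is close to $(h,6\omega)$. Then
\begin{equation}\label{small}
\check{\mathcal E}^{1/2}+|F_{\check A}-6i\omega|
\le C\bigl(\eps+|\check g-h|_{C^2}+|\check\sigma-6\omega|_{C^2}\bigr).
\end{equation}
Indeed, the right side bounds the deviation of the curvature from that of
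$\HH$, as well as $|\check\Phi|^2-24$ and the first two derivatives of
$\check\Phi$. The Ricci identity for $\check\Phi$ then computes $F_{\check A}$.

\begin{prop}\label{minimal}
Let $(\check g,\check\sigma)$ be defined on $X$, with $\check\sigma$ nowhere
zero. Let $E\subset X$ be closed, with bounded complement. Let $\psi$ be an
orientation preserving embedding of a neighbourhood of $E$ in $M$, proper on
$E$, such that $\psi^*(g,\sigma)=(\check g,\check\sigma)$ on $E$. Then
\[
\int_{M\setminus\psi(E)}\mathcal E\le\int_{X\setminus E}\check{\mathcal E}.
\]
\end{prop}

\begin{proof}
Consider any triple $(g,A,\Phi)$. Let $\mathsf e$ and $\mathsf p$ be the Euler
and Pontryagin forms of the metric, and $\mathsf c_1,\mathsf c_2$ the Chern
forms of the positive spinor bundle. Then
$\mathsf c_1^2=2\mathsf e+\mathsf p+4\mathsf c_2$, and
\begin{align*}
4\pi^2(2\mathsf e-\mathsf p)&=\bigl(2|W^-|^2+\tfrac{s^2}{24}
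-\tfrac12|\Ric_0|^2\bigr)\vol,\\
4\pi^2\mathsf c_1^2&=\bigl(|F_A^+|^2-|F_A^-|^2\bigr)\vol .
\end{align*}
By the Lichnerowicz formula, up to a divergence,
\[
|D_A\Phi|^2+|F_A^+-i\sigma(\Phi)|^2
=|\nabla_A\Phi|^2+\tfrac18(s+|\Phi|^2)^2+|F_A^+|^2-\tfrac{s^2}8 .
\]
Hence, up to the differential of a local expression,
\[
\mathcal E\,\vol=16\pi^2(\mathsf e-\mathsf p-\mathsf c_2)
+\bigl(\tfrac32|\Ric_0|^2+|D_A\Phi|^2+|F_A^+-i\sigma(\Phi)|^2\bigr)\vol .
\]
The last bracket vanishes on $M$ and is nonnegative on $X$.

Integrate over $X_T=X\setminus\{t>T\}$, for $T$ large, and over the compact
domain $M_T$ bounded by $\psi(\partial X_T)$. The data agree near the two
boundaries, so the boundary terms in the Gauss--Bonnet, signature and relative
Euler class formulas cancel. Since $X$ is contractible and $\check\Phi$ has no
zeros,
\[
\int_{M_T}\mathcal E-\int_{X_T}\check{\mathcal E}
\le16\pi^2\bigl(\chi(M)-3\tau(M)-z-1\bigr)\le0 .
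\]
It remains to subtract the common integral over $E\cap X_T$.
\end{proof}

\section{Charts at infinity}\label{seccharts}

Since $g$ and $h$ have the same conformal infinity, there is a diffeomorphism
$\phi_0$ from the end of $X$ to the end of $M$ such that
$\phi_0^*g-h=O(e^{-\beta t})$, with all derivatives, for some $\beta>0$. (A
change of contact form is absorbed by translating $t$.) The form $\sigma$ is
asymptotically parallel, with $|\sigma|\to6\sqrt2$. By the Weitzenb\"ock
formula it is asymptotic to the kernel of $2W^++8$. We choose the sign of
$\omega$ so that $|\phi_0^*\sigma-6\omega|_{C^1}\to0$.

Fix a small universal constant $\delta>0$, and assume $\eps\le\delta$. For a
finite set $S\subset N$, let $d_S$ be the distance to $S$, with
$d_\emptyset=\infty$. A \emph{chart with singular set $S$} is an orientation
preserving embedding $\phi:\{d_S>3\}\to M$ such that
\begin{itemize}
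\item[(i)] $|\phi^*g-h|_{C^2}+|\phi^*\sigma-6\omega|_{C^1}\le\delta$ everywhere;
\item[(ii)] at infinity, $d(\phi,\phi_0)\to0$ and
$|\phi^*g-h|_{C^2}=O(e^{-\beta t})$ for some $\beta>0$.
\end{itemize}
The map $\phi_0$ is a chart when $S$ is the part of $N$ in a large ball. From
now on we fix a chart $\phi$ for which $n=\#S$ is \emph{minimal}.

\subsection{Harmonic gauge}

\begin{lemma}\label{gauge}
There is an orientation preserving embedding $\psi:\{d_S>6\}\to M$ satisfying
\textup{(ii)}, such that on $\{d_S>7\}$ the tensors
\[
k=\psi^*g-h,\qquad v=(\psi^*\sigma)^{+_h}-6\omega
\]
satisfy $|k|_{C^6}+|v|_{C^6}\le C\delta$ and
\begin{equation}\label{system}
Lk=Q(k),\qquad |L'v|\le C\bigl(|v|_{C^1}^2+|k|_{C^2}+\eps\bigr).
\end{equation}
Here $Q(k)$ is a natural expression in $h$ and the $2$-jet of $k$, at least
quadratic in that jet.
\end{lemma}

\begin{proof}
Cut off $\phi^*g-h$ to obtain a metric $\tilde g$ on $X$, equal to $h$ on
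$\{d_S\le4\}$ and to $\phi^*g$ on $\{d_S\ge5\}$. For $\beta\le1$ small and $a$
large, the weight $\rho=\min(1,ae^{-\beta d(o,\cdot)})$ satisfies
$|\tilde g-h|_{C^2}\le C\delta\rho$. It also satisfies
$\nabla^*\nabla\rho\ge-\rho$ weakly. By Kato's inequality, the maximum principle
and the Schauder estimates, the operator $\nabla^*\nabla+6$ on vector fields is
invertible from $\rho\,C^{2,\alpha}$ to $\rho\,C^{0,\alpha}$, with a universal
bound.

Up to sign, this operator is the linearization of the harmonic map equation at
the identity of $(X,h)$. The contraction principle therefore gives a harmonic
map $F=\exp V:(X,\tilde g)\to(X,h)$, with $V$ of norm at most $C\delta$ in
$\rho\,C^{2,\alpha}$. It is $C^1$-close to the identity, hence a
diffeomorphism. Put $\psi=\phi\circ F^{-1}$.

The identity map from $\psi^*g$ to $h$ is harmonic, so the Einstein equation
takes the elliptic DeTurck form $Lk=Q(k)$. The linearization of
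\eqref{eqsigma} at $6\omega$ is $L'$, which gives the estimate for $L'v$.
Interior elliptic estimates for these two equations give the bounds on higher
derivatives, and the decay in (ii).
\end{proof}

Put $U=\{d_S>8\}$. For $y\in U$, the same interior estimates give
\begin{equation}\label{local}
\begin{aligned}
|k|_{C^5}(y)&\le C\|k\|_{L^2(B(y,1))},\\
|v|_{C^5}(y)&\le C\bigl(\|v\|_{L^2(B(y,1))}+\|k\|_{L^2(B(y,1))}+\eps\bigr).
\end{aligned}
\end{equation}

\subsection{Decay}
We use Agmon's method \cite{Ag}.

\begin{prop}\label{decay}
If $n=0$, then $k=0$. If $n\geq1$, then for $y\in U$ and $D\ge10$,
\begin{gather}
|k|^2_{C^5}(y)\le C\sum_{b\in S}e^{-3d(y,b)},\qquad
|v|^2_{C^5}(y)\le C\sum_{b\in S}e^{-3d(y,b)}+C\eps^2,\label{pointwise}\\
\int_{D\le d_S\le D+1}\bigl(|k|_{C^2}^2+|v|_{C^2}^2\bigr)
\le Cn\,(e^{-2D}+\eps^2e^{5D}).\label{layer}
\end{gather}
\end{prop}

\begin{proof}
For a compactly supported Lipschitz function $f$,
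\[
\int\langle L(fk),fk\rangle=\int f^2\langle Lk,k\rangle+|\nabla f|^2|k|^2 ,
\]
and similarly for $L'$. Take $f=\zeta e^\varphi$, where $\zeta$ vanishes on
$\{d_S\le8\}$ and equals $1$ on $\{d_S\ge9\}$. A further cutoff at infinity can
be removed as soon as $e^\varphi k\in L^2$. By \eqref{local}, the nonlinear term
contributes at most $C\delta\int_{d_S>7}e^{2\varphi}|k|^2$. The region
$\{7<d_S<9\}$ contributes at most $C\sum_{b\in S}e^{2\varphi(b)}$. For small
$\delta$, Lemma \ref{gap} gives
\begin{equation}\label{agk}
\int_Ue^{2\varphi}|k|^2\le C\sum_{b\in S}e^{2\varphi(b)}
\qquad\text{if }|\nabla\varphi|\le\tfrac32\text{ and }e^\varphi k\in L^2 .
\end{equation}
In the same way, if $|\nabla\varphi|\le3$ and $e^\varphi\in L^2$, then
\begin{equation}\label{agv}
\int_Ue^{2\varphi}|v|^2\le C\sum_{b\in S}e^{2\varphi(b)}
+C\int_Ue^{2\varphi}(|k|^2+\eps^2).
\end{equation}

We first show that $k\in L^2$. Choose $c>0$ with $2-\beta<c<2$. At infinity,
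$W_h^-$ and $|k|_{C^2}$ tend to zero and $|\nabla t|$ tends to one. So for $T$
large, the same argument applies on $\{t>T\}$ with $\varphi=-c\,(t-T')_+$, for
any $T'>T$. Here $e^\varphi k\in L^2$, since the volume form is $O(e^{4t})$. The
resulting bound does not depend on $T'$, and we let $T'\to\infty$.

If $n=0$, then \eqref{agk} with $\varphi=0$ gives $k=0$. Suppose $n\geq1$. Take
$\varphi=-\frac32d(y,\cdot)$ in \eqref{agk} and $\varphi=-3d(y,\cdot)$ in
\eqref{agv}; the latter is allowed because $6>\kappa$. With \eqref{local}, this
gives \eqref{pointwise}.

Next take $\varphi=\min(d_S,T')$ in \eqref{agk} and let $T'\to\infty$. We obtain
$\int_Ue^{2d_S}|k|^2\le Cn$. Finally take $\varphi=\min(d_S,4D-3d_S)$ in
\eqref{agv}. By \eqref{bishop} we have $\int e^{2\varphi}\le Cne^{7D}$, so
$\int_Ue^{2\varphi}|v|^2\le Cn(1+\eps^2e^{7D})$. These two bounds and
\eqref{local} give \eqref{layer}.
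\end{proof}

\subsection{Energy near the singular set}
From now on $n\ge1$, and we define $D$ by $\eps^2=e^{-7D}$. Thus $D\to\infty$ as
$\eps\to0$.

\begin{cor}\label{energy}
The integral of $\mathcal E$ over $M\setminus\psi(\{d_S\ge D+1\})$ is at most
$Cne^{-2D}$.
\end{cor}

\begin{proof}
Let $\zeta$ be a cutoff with bounded derivatives, equal to $0$ on $\{d_S\le D\}$
and to $1$ on $E=\{d_S\ge D+1\}$. Put $\check g=h+\zeta k$. Let $\check\sigma$ be
the $\check g$-self-dual form whose $h$-self-dual part is $6\omega+\zeta v$; it
vanishes nowhere. The set $X\setminus E$ has volume at most $Cne^{5D}$, so
\eqref{small} and \eqref{layer} give
$\int_{X\setminus E}\check{\mathcal E}\le Cne^{-2D}$. By (ii), $\psi$ is proper
on $E$, and Proposition \ref{minimal} applies.
\end{proof}

\section{Convergence at regular points}\label{secconv}

\subsection{Rigidity in a cone}
For a unit vector $w$ at $p$, write
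\[
\cone(p,w,\theta,T)=\{\exp_p(rw'):\ |w'|=1,\ \angle(w,w')<\theta,\ r>T\}.
\]
In $\HH$, the sphere of radius $r$ about $0$ has volume comparable to $e^{4r}$.
A Legendrian arc of the sphere at infinity projects radially onto an arc of
length $O(e^r)$ in it. Killing fields of $\HH$ grow at most like $e^{2r}$. We
also use Biquard's theorem \cite[I.2 and I.4]{Bi} that on $\HH$ the operator
$L:e^{-ar}C^{2,\alpha}\to e^{-ar}C^{0,\alpha}$ is an isomorphism for $0<a<4$.

\begin{lemma}\label{conelemma}
Let $u:\cone(0,w,2\theta,T)\to\HH$ be smooth. Suppose that
$k=u^*g^\HH-g^\HH$ satisfies $Lk=Q(k)$ and $|k|_{C^3}\le Ke^{-3r/2}$. Then there
is a unique isometry $\iota$ of $\HH$ that is within $K'e^{-3r}$ of $u$, in
$C^1$, on $\cone(0,w,\theta,T')$. The constants $K'$ and $T'$ depend only on
$\theta$, $T$ and $K$.
\end{lemma}

\begin{proof}
The derivatives of a smooth function of the direction are $O(e^{-r})$. Suppose
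$k\in e^{-ar}C^{2,\alpha}$ on a cone, with $1\le a<3$, and let $\zeta$ be the
product of an angular and a radial cutoff. Then
$L(\zeta k)\in e^{-(a+1)r}C^{0,\alpha}$, so $k\in e^{-(a+1)r}C^{2,\alpha}$ on a
smaller cone. Two such steps give $|k|_{C^2}=O(e^{-7r/2})$ on a cone of angle
$\frac32\theta$.

Let $y$ be far out in a slightly smaller cone, and let $r=d(0,y)$. Up to
$O(e^{-7r/2})$, the map $du_y$ preserves the metric and the curvature tensor,
and $\nabla du$ vanishes near $y$. So some isometry $\gamma_y$ is
$O(e^{-7r/2})$-close to $u$ in $C^1(B(y,2))$.

Let $\operatorname{dist}_x$ be the left invariant distance on the isometry group
defined by the size of Killing fields on $B(x,1)$. If $d(y,y')\le1$, then
$\gamma_y^{-1}\gamma_{y'}$ is the exponential of a Killing field of size
$O(e^{-7r/2})$ on $B(y,1)$. Therefore
\begin{equation}\label{killing}
\operatorname{dist}_x(\gamma_y,\gamma_{y'})=O\bigl(e^{-7r/2+2d(x,y)}\bigr).
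\end{equation}
Taking $x=0$, we see that $\gamma_y$ converges along each ray. Two directions of
the cone are joined, within it, by a Legendrian arc. Summing \eqref{killing}
along its projection at radius $r$ gives $O(e^{-r/2})$, so all the limits are
one isometry $\iota$. Summing \eqref{killing} along the ray beyond $y$, with
$x=y$, gives $\operatorname{dist}_y(\gamma_y,\iota)=O(e^{-7r/2})$.

Uniqueness holds because an isometry is determined by its action on an open
subset of the sphere at infinity.
\end{proof}

\subsection{Regular points}
Let $P$ be the function associated with $S$ by Lemma \ref{tree}. Fix a universal
constant $\Lambda$ so large that at most $n/4$ points of $N$ have $P>\Lambda$.
Put $R=D/10$. For $p\in N$ with $d_S(p)\le R$, let $M_p$ be the
$R$-neighbourhood of $\psi(B(p,R)\cap U)$ in $M$. We say that $p\in N$ is
\emph{regular} if $P(p)\le\Lambda$ and
\[
\text{either}\quad d_S(p)>R,\qquad\text{or}\quad d_S(p)\le R\ \text{ and }\
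\int_{M_p}\mathcal E\le1/R .
\]

\begin{lemma}\label{count}
For $\eps$ small, at most $n/2$ points of $N$ are not regular.
\end{lemma}

\begin{proof}
A path of length $R$ starting in $\psi(\{d_S\ge D+1\})$ lifts through $\psi$,
and ends in $\psi(\{d_S>D-2R\})$. Since $\psi$ is injective and $D-2R>2R$, each
$M_p$ is disjoint from $\psi(\{d_S\ge D+1\})$.

Fix $x\in M$, and take a maximal $1$-separated set of points $y\in U$ with
$d(x,\psi(y))\le R$. The sets $\psi(B(y,\frac12))$ are disjoint, have volume
bounded below, and lie in $B(x,R+1)$. By \eqref{bishop} there are at most
$Ce^{5R}$ of them. If $x\in M_p$, then $p$ is within $R+1$ of one such $y$.
Hence $x$ lies in at most $Ce^{10R}=Ce^D$ of the sets $M_p$.

Corollary \ref{energy} now gives $\sum_p\int_{M_p}\mathcal E\le Cne^{-D}$. So at
most $CRe^{-D}n\le n/4$ of these integrals exceed $1/R$.
\end{proof}

\subsection{Limits}
For the rest of this section, consider a sequence of the above situations, with
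$\eps_i\to0$ and $n_i\ge1$. We often omit the index $i$, and pass to
subsequences without comment.

Let $p_i$ be regular points. Identify $X_i$ with $\HH=B^4$ by the exponential
maps at $p_i$ and $0$, in such a way that
$(h_i,\omega_i)\to(g^\HH,\omega^\HH)$ on compact sets. The sets $S_i$ converge,
in the Hausdorff topology of the closed ball, to a compact set. Let $\Sigma$ be
its intersection with $S^3=\partial\HH$, and put $\cO=S^3\setminus\Sigma$.

\begin{lemma}\label{dense}
The open set $\cO$ is dense and connected.
\end{lemma}

\begin{proof}
By Lemma \ref{tree}, the radial projection of $\Sigma$ on the sphere of radius
$j$ is covered by $C\Lambda je^{5j/2}$ balls of radius $C$. Let $c$ be a smooth
Legendrian arc. Its projection is covered by $O(e^j)$ unit balls. The group
$U(2)$ is transitive on this sphere, whose volume is comparable to $e^{4j}$. So
the Haar measure of $\{u\in U(2):uc\cap\Sigma\ne\emptyset\}$ is
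$O(je^{(\frac52+1-4)j})$ for every $j$, and is therefore zero.

It follows that $\Sigma$ has empty interior. Moreover, any two points of $\cO$
are joined by a Legendrian arc. A suitable small translate of this arc lies in
$\cO$, and has its endpoints in the same components as before.
\end{proof}

Call $\cone(p,w,3\theta,1/\theta)$ a \emph{free cone} if it does not meet $S$.
Negative curvature then gives a constant $T=T(\theta)$ such that
\begin{equation}\label{free}
d(y,b)\ge d(p,y)+d(p,b)-T\qquad
\text{for }y\in\cone(p,w,2\theta,T+10),\ b\in S .
\end{equation}
If $P(p)\le\Lambda$, this smaller cone lies in $U$, and \eqref{pointwise} gives
on it
\begin{equation}\label{conedecay}
|k|_{C^5}(y)\le K(\theta)\,e^{-\frac32d(p,y)} .
\end{equation}
Each $w\in\cO$ is the axis of a cone at $p_i$ that is free for all large $i$.
Let $\Omega\subset\HH$ be the union of the corresponding smaller cones. It is
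connected, because $\cO$ is.

\begin{prop}\label{limit}
Fix $q\in\Omega$. The manifolds $(M_i,g_i,\sigma_i,\psi_i(q))$ converge smoothly
to a pointed limit $(Z,g_\infty,\sigma_\infty)$, and $\psi_i$ converges on
$\Omega$ to an embedding $\psi_\infty$. There is a unique isometry
$\iota:\HH\to Z$ such that $d(\psi_\infty(y),\iota(y))\to0$ whenever $y$ tends
to a point of $\cO$. Moreover, $\iota^*\sigma_\infty=6\omega^\HH$.
\end{prop}

\begin{proof}
Suppose first that $d_S(p_i)>R_i$. By \eqref{pointwise},
\begin{equation}\label{far}
|k|_{C^5}^2+|v|_{C^5}^2\le C\bigl(e^{-d_S/2}P+\eps^2\bigr),
\end{equation}
which tends to zero on balls of fixed radius about $p_i$. So $\psi_i$ converges
on all of $\HH$ to the required isometry.

Suppose now that $d_S(p_i)\le R_i$. The unit balls about $\psi_i(q)$ have volume
bounded below. By Cheeger and Naber \cite{CN}, the curvature of such
noncollapsed Einstein four-manifolds is locally bounded in $L^2$. By
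\cite{An,BKN}, they converge to a complete Einstein orbifold $Z$ with isolated
singularities, smoothly on its regular part.

The energy of $B(\psi_i(q),R_i)$ tends to zero. In particular $F_{A_i}^-$ is
locally bounded in $L^2$. Also $|\Phi_i|^2\le24$, so the solutions converge
smoothly on the regular part, in local Coulomb gauges. In the limit, $W^-=0$ and
$\sigma_\infty$ is parallel of norm $6\sqrt2$. A K\"ahler--Einstein surface with
$W^-=0$ has constant holomorphic sectional curvature. So the complete orbifold
$Z$ is locally modelled on $\HH$, and is a quotient of $\HH$ by a discrete group.

By Lemma \ref{gauge}, the maps $\psi_i$ converge on the connected set $\Omega$
to a map $\psi_\infty$ with values in the regular part. The image under $\psi_i$
of a small ball contains the ball of half the radius about the image of its
centre. This passes to the limit and shows that $\psi_\infty$ is an embedding.

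On each of the cones forming $\Omega$, lift $\psi_\infty$ to $\HH$. By
\eqref{conedecay}, Lemma \ref{conelemma} applies to the lift. It gives an
isometric orbifold covering $\iota:\HH\to Z$, to which $\psi_\infty$ is
asymptotic near the corresponding point of $\cO$. By the uniqueness in that
lemma, $\iota$ is a locally constant function of this point. As $\cO$ is
connected, it is constant.

Suppose that $\iota$ has a deck transformation $\gamma\ne1$. Since $\cO$ is open
and dense, there is $w\in\cO\cap\gamma^{-1}\cO$ with $\gamma w\ne w$. As
$y\to w$, the distance between $\psi_\infty(y)$ and $\psi_\infty(\gamma y)$ tends
to zero, while $d(y,\gamma y)\to\infty$. This contradicts the injectivity of
$\psi_\infty$ and the property of balls just noted. So $\iota$ is an isometry,
$Z$ is smooth, and the convergence is smooth everywhere.

Finally, $\iota^*\sigma_\infty$ is parallel of norm $6\sqrt2$, so it equals
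$\pm6\omega^\HH$. The sign is $+$, because $|v|\le C\delta$ and $\psi_\infty$ is
$C^1$-asymptotic to $\iota$.
\end{proof}

\subsection{Local charts}
We now approximate the isometries $\iota$ in a coherent way.

\begin{lemma}\label{localcharts}
There are numbers $m_i\to\infty$, and embeddings $f_p:B(p,m_i)\to M_i$ indexed
by the regular points $p$, with the following properties.
\begin{enumerate}
\item $|f_p^*g-h|_{C^4}+|f_p^*\sigma-6\omega|_{C^4}\le1/m_i$, and $f_p=\psi$ if
$d_S(p)>R$.
\item If $d(p_i,p_i')$ is bounded, then $f_{p_i}^{-1}\circ f_{p_i'}$ tends to
the identity in $C^4$ on balls of fixed radius about $p_i$.
\item If $d(p_i,p_i')\to\infty$, then
$d(f_{p_i}(p_i),f_{p_i'}(p_i'))\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is $\theta>0$ such that, for large $i$, every regular point $p$ has a free
cone $\cone(p,w_p,3\theta,1/\theta)$. Otherwise some sequence of regular points
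would have $\cO=\emptyset$, contrary to Lemma \ref{dense}. For this $\theta$,
the constants in \eqref{conedecay} and Lemma \ref{conelemma} are uniform. So
there is $T_0$ such that, in every limit, $d(\psi_\infty,\iota)\le\frac12$ on the
limit of the cones $\cone_p=\cone(p,w_p,\theta,T_0)$.

Fix $m$. We claim that for large $i$, every regular $p$ has an embedding
$f_p:B(p,m)\to M_i$ satisfying (1), with $m$ in place of $m_i$, and also
\begin{equation}\label{anchor}
d(f_p,\psi)\le1\quad\text{on }\cone_p\cap B(p,m).
\end{equation}
If $d_S(p)>R$, this follows from \eqref{far}. If it failed along a sequence of
other regular points, we would apply Proposition \ref{limit} and compose $\iota$
with the maps realizing the convergence $M_i\to Z$. This would give the required
embeddings, a contradiction. The claim allows us to choose $m_i\to\infty$
slowly, so that (1) and \eqref{anchor} hold with $m=m_i$.

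To prove (2), take limits based at $p_i$. By \eqref{free}, the limit of
$\cone_{p_i'}$ has its directions at infinity in $\cO$. By (1) and
\eqref{anchor}, the maps $f_{p_i'}$ converge in $C^4$ on compact sets to an
isometry $\HH\to Z$. On an open cone this isometry is at bounded distance from
$\iota$, so it equals $\iota$. The same holds for $f_{p_i}$, and (2) follows.

Suppose that (3) fails along a subsequence. Taking limits based at $p_i$ and at
$p_i'$ gives two embeddings $\psi_\infty$ and $\psi'_\infty$ into the same space
$Z$. They are asymptotic to isometries $\iota$ and $\iota'$ along dense open
sets $\cO$ and $\cO'$. Since $\iota(\cO)$ and $\iota'(\cO')$ intersect, the
images of the two embeddings intersect. These images are open, so for large $i$
we have $\psi_i(y_i)=\psi_i(y_i')$, with $y_i$ and $y_i'$ at bounded distance
from $p_i$ and $p_i'$ respectively. This contradicts the injectivity of
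$\psi_i$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that no constant $\eps_0$ works, and take counterexamples with
$\eps_i\to0$. If $n_i=0$, then $k=0$ by Proposition \ref{decay}. In that case
$\psi$ is an isometric embedding of the complete manifold $X$ in the connected
manifold $M$, hence an isometry. So $n_i\ge1$ for all large $i$, and Section
\ref{secconv} applies.

Let $S'$ be the set of points of $N$ that are not regular. By Lemma \ref{count},
$\#S'\le n/2<n$. We construct a chart with singular set $S'$.

Choose a partition of unity $(\zeta_p)_{p\in N}$, with $\zeta_p$ supported in
$B(p,2)$ and with uniformly bounded derivatives. If $d_{S'}(y)>2$, every $p$
with $\zeta_p(y)\ne0$ is regular. Let $\phi'(y)$ be the Riemannian centre of
mass of the points $f_p(y)$, with weights $\zeta_p(y)$. By Lemma
\ref{localcharts}(1) and (2), this is well defined for large $i$. Near $y$, the
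$C^4$ distance from $\phi'$ to each of these maps $f_p$ tends to zero, uniformly
in $y$. Thus $\phi'$ is an orientation preserving local diffeomorphism, and it
satisfies (i) for large $i$.

The map $\phi'$ is injective on $\{d_{S'}>3\}$ for large $i$. Indeed, suppose
$\phi'(y_i)=\phi'(y_i')$. Then $d(y_i,y_i')$ is bounded by Lemma
\ref{localcharts}(3), and tends to zero by (1) and (2). On $B(y_i,\frac12)$ the
map $\phi'$ is $C^1$-close to an almost isometric embedding, so $y_i=y_i'$.

Finally, near infinity every $p\in N$ has $P(p)\le\Lambda$ and $d_S(p)>R$. So
$\phi'=\psi$ there, and (ii) holds. Hence $\phi'$ is a chart with singular set
$S'$, which contradicts the minimality of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We check that $M=X$ satisfies the hypotheses of Theorem \ref{th2}. As $X$ is
contractible, $\chi(X)-3\tau(X)=1$.

Choose the sign of $\omega$ so that it is positive on the contact planes at
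infinity. Let $\check A$ be the connection determined by $(h,6\omega)$. By
\eqref{small}, the closed form $-iF_{\check A}$ is within $C\eps$ of $6\omega$,
so it is symplectic. The pinching and the derivatives of $\omega$ tend to zero
at infinity, so this form is asymptotic to $6\omega$. It is therefore positive
on the contact planes of $\{t=T\}$ for large $T$. Thus $X$ is a symplectic
filling of its contact boundary. By \cite[Theorem 1.1]{KM}, it has an adapted
$\mathrm{spin}^c$ structure with nonzero invariant.
\end{proof}

\section{Pseudoconvex domains and CR structures}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) By Biquard's theorem \cite{Bi}, every $J$ close to the standard structure is
the conformal infinity of an ACH Einstein metric on $B^4$. This metric tends to
$g^\HH$, uniformly in $C^2$, as $J$ tends to the standard structure. It is thus
$\eps_0$-pinched for $J$ close enough, and Theorem \ref{th1} applies.

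(2) The Cheng--Yau metric $h$ is ACH \cite{CY,LM}. We show that it is
$\eps_0$-pinched when $\eps_1$ is small; compare \cite{Go}. To estimate the
curvature at a given point, we may assume that this point is $0$ and that
$B_r\subset\Omega\subset B_1$, where $B_r$ is the Euclidean ball of radius
$r=1-2\eps_1$.

The potential $u_\Omega=\frac13\log\det(h_{j\bar k})$ satisfies
$(u_\Omega)_{j\bar k}=h_{j\bar k}$, and so solves $\det(u_{j\bar k})=e^{3u}$. The
Schwarz lemmas for volume forms and for metrics \cite{CY,Y} give
\[
u_{B_1}\le u_\Omega\le u_{B_r},\qquad g^\HH\le Ch\qquad\text{on }B_r .
\]
So $h$ is uniformly equivalent to the Euclidean metric on $B_{1/2}$. The
Evans--Krylov and Schauder estimates bound all derivatives of $u_\Omega$ on
$B_{1/4}$. As $r\to1$, the potential therefore tends smoothly to $u_{B_1}$ near
$0$, uniformly in $\Omega$. This gives the pinching.

(3) We compare $\Omega$ with tangent balls, as in \cite{DGZ}. Put
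$1-a=(1+\eps_2)^{-1}$. By Blaschke's rolling theorem, at each boundary point
$\Omega$ lies in the tangent ball of radius $1$ and contains the tangent ball of
radius $1-a$.

Fix a point of $\Omega$ and a boundary point nearest to it. After a unitary
affine motion, the outer ball is $B^4$, the boundary point is $(1,0)$, and the
given point is $(\lambda,0)$ with $0\le\lambda<1$. The inner ball is then
$\{1-|z|^2>2a(1-\operatorname{Re}z_1)\}$. The automorphism
\[
z=\frac{\bigl(w_1+\lambda,\ \sqrt{1-\lambda^2}\,w_2\bigr)}{1+\lambda w_1}
\]
of $B^4$ sends $0$ to $(\lambda,0)$, and it satisfies
\[
\frac{|1-z_1|}{1-|z|^2}
=\frac{|1-w_1|\,|1+\lambda w_1|}{(1+\lambda)(1-|w|^2)}\le\frac2{1-|w|^2}.
\]
So it maps $\{|w|^2<1-4a\}$ into $\Omega$. The squeezing function is therefore at
least $\sqrt{1-4a}$, which exceeds $1-\eps_1$ when $\eps_2$ is small.
\end{proof}

\end{document}
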